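\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\phi{\varphi}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\Cocone}{\mathsf{Cocone}}
\newcommand{\hcomp}{\mathsf{hcomp}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\rat}{\mathsf{rat}}
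\newcommand{\clim}{\mathsf{lim}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\inh}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Proof-Theoretic Strength of Higher Inductive Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Martin-L\"of type theory with universes and without W-types has the
  predicative ordinal $\Gamma_0$, and the univalence axiom does not
  change this. This paper studies what higher inductive types add. We
  interpret homotopy type theory with $\ell$ univalent universes closed
  under pushouts, together with dependent choice, the presentation axiom
  and Whitehead's principle, in extensional type theory with $\ell$
  universes and no W-types. The interpretation preserves arithmetic. It
  follows that truncations, quotients and the higher inductive Cauchy
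  reals add no strength, which refutes a conjecture of Swan. We also show
  that nullification is impredicative: it defines the accessible part of
  any relation on the natural numbers, and exceeds $\Gamma_0$ with one
  universe.
\end{abstract}

\tableofcontents

\section{Introduction}

The strength of Martin-L\"of type theory depends on the inductive types
it is given. If the natural numbers are the only infinite one, a hierarchy
of universes leads exactly to the Feferman--Sch\"utte ordinal $\Gamma_0$,
the traditional limit of predicative reasoning~\cite{Aczel,Feferman}. One
universe closed under W-types goes far beyond it~\cite{GR}. Homotopy type
theory~\cite{HoTT} adds univalence and higher inductive types, and one
would like to know on which side of this line they fall.
Rathjen~\cite{Rathjen} answered the question for univalence, by observing
that a cubical set model can be built in a theory of strength $\Gamma_0$.

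Higher inductive types are more delicate. Coquand, Huber and
M\"ortberg~\cite{CHM} model them by infinitely branching well-founded
trees, even in the case of the circle. Some higher inductive types also
have infinitary constructors of their own. The best known are the Cauchy
reals of \cite[Section~11.3]{HoTT} and the nullifications on which the
theory of modalities rests~\cite{RSS}. Swan~\cite{Swan} made a conjecture
according to which the existence of these reals would raise the
consistency strength of type theory without W-types in the presence of
univalence, although it has no such effect on extensional type theory.

\paragraph{Contributions}
Fix $\ell\geq1$. Let $\TT_\ell$ be extensional type theory with $\Pi$,
$\Sigma$, $+$, finite types, $\NN$, equality types with reflection, and
$\ell$ cumulative universes. It has no W-types, quotients or truncations.
Let $\HH_\ell$ be the corresponding intensional theory, with function
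extensionality, univalence for all $\ell$ universes, and:
\begin{enumerate}
\item pushouts in each universe, eliminating into arbitrary types and
  computing judgmentally on point constructors;
\item propositional truncations of arbitrary types;
\item countable choice, dependent choice, the presentation axiom and
  Whitehead's principle, in the forms given in
  Proposition~\ref{prop:choice}.
\end{enumerate}
Spheres, sequential colimits, $n$-truncations, set quotients and
Eilenberg--Mac\,Lane spaces can be constructed in each universe of
$\HH_\ell$ \cite{Rijke,LF}. We write $\TT$ and $\HH$ for the unions over
all $\ell$. A formula of arithmetic in all finite types is read in
$\HH_\ell$ with truncated $\exists$ and $\vee$, and in $\TT_\ell$ by
propositions as types.

\begin{theorem}\label{thm:upper}
  $\HH_\ell$ has an interpretation in $\TT_\ell$. Every sentence of
  finite-type arithmetic that is provable in $\HH_\ell$ is provable in
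  $\TT_\ell$.
\end{theorem}

\begin{theorem}\label{thm:reals}
  The higher inductive Cauchy reals exist in $\HH_1$, with their full
  induction principle and with computation rules holding up to paths.
\end{theorem}

It is known that $\TT$ and its intensional subsystem are both
proof-theoretically equivalent to $\widehat{\mathrm{ID}}_{<\omega}$: they
are equiconsistent with it, have the same $\Pi^0_2$ theorems, and have
ordinal $\Gamma_0$ (see \cite{Feferman}, and \cite{Beeson,Rathjen} for
extensional equality). Since $\HH$ contains the intensional subsystem, we
obtain:

\begin{corollary}\label{cor:gamma}
  $\HH$ has ordinal $\Gamma_0$ and is equiconsistent with Martin-L\"of
  type theory without W-types. In particular, univalence together with
  the existence of the higher inductive reals does not raise the
  consistency strength of that theory.
\end{corollary}

Our second contribution is that nullification lies on the other side.

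\begin{theorem}\label{thm:lower}
  The theory $\HH_1$ with nullification has at least the
  Bachmann--Howard ordinal, and proves the consistency of $\HH$. The
  theory $\HH_2$ with nullification is at least as strong as
  $\Delta^1_2\text{-}\mathrm{CA}+\mathrm{BI}$. Neither bound uses the
  axioms in item~3.
\end{theorem}

The idea behind Theorem~\ref{thm:upper} comes from~\cite{CHM}. A
composition structure splits into a homogeneous composition and a
transport. Only the first has to be added freely, one fiber at a time, and
the second can then be defined. There the idea serves to keep higher
inductive types in their universe. Here it also keeps the metatheory
weak. With suitable cofibrations a homogeneous composition has finitely
many arguments, so a pushout consists of finite trees and needs only
recursion on $\NN$. The choice principles come from a left exact modality
due to Sattler~\cite{Sattler,Coquand}. We reprove what we need about it,
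since its treatment has to be checked to stay within $\TT_\ell$.

\paragraph{Outline}
Section~\ref{sec:sem} builds the model in $\TT_\ell$. It treats pushouts
(Section~\ref{sec:push}), simplices (Section~\ref{sec:simp}), the modality
(Section~\ref{sec:mod}), modal pushouts (Section~\ref{sec:modpush}) and
choice (Section~\ref{sec:choice}), and then proves
Theorem~\ref{thm:upper} (Section~\ref{sec:cons}). Section~\ref{sec:inf}
works inside homotopy type theory and treats the reals
(Section~\ref{sec:reals}) and nullification (Section~\ref{sec:null}).
Section~\ref{sec:concl} discusses open questions and related work. Three
explicit constructions are given in the appendix.

\section{Semantics without W-types}\label{sec:sem}

In this section we reason in $\TT_\ell$. We call its types \emph{sets},
and call a set \emph{small} if it lies in one of the universes $\UU_k$.
Existence statements are read as $\Sigma$-types.

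Let $\square$ be the category of finite, nonempty, connected posets and
monotone maps, coded by natural numbers. It has finite products and
contains the chains $[n]=\{0<\dots<n\}$. The image of a map, with the
induced order, is again an object. A \emph{cubical set} is a presheaf on
$\square$, and we identify objects with the presheaves they represent. The
interval $\II=[1]$ has connections $\wedge,\vee$ but no reversal.

A \emph{family} $X$ over a cubical set $\Gamma$ consists of sets
$X(I,\rho)$ for $\rho\in\Gamma(I)$, with functorial restrictions
$x\mapsto xf$. A \emph{point} of $\Gamma$ is an element of $\Gamma([0])$,
and a point of $X$ over it is an element of $X([0],\rho)$. For a set $A$
we write $\Delta A$ for the constant presheaf. A section of a family over
$\Delta A$ is the same as a choice of a point over each $a\in A$.

A \emph{cofibration} at stage $I$ is a decidable collection $\phi$ of
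nonempty connected subsets of $I$, closed under passing to such subsets.
Its restriction along $f\colon J\to I$ is $\{S\mid f(S)\in\phi\}$, and it
\emph{holds} if $I\in\phi$. Cofibrations include $(r=0)$ and $(r=1)$ for
$r:\II$. They are closed under disjunction, dependent conjunction and
$\forall(i:\II)$, the last being $\{S\mid S\times[1]\in\phi\}$. Since a
map factors uniquely through its image, we have:
\begin{equation}\label{eq:finite}
  \parbox{0.85\textwidth}{a partial element of $X$ on $\phi$ is a
    \emph{finite} family $x_S\in X(S,\rho|_S)$, for $S\in\phi$, that is
    compatible with inclusions.}
\end{equation}

We use the internal extensional type theory of cubical sets. A
\emph{composition structure} on $X$ takes $e\in\{0,1\}$, a path
$\gamma:\II\to\Gamma$, a cofibration $\phi$, a partial line
$u:\Pi(i:\II)X\gamma(i)$ on $\phi$, and $u_0:X\gamma(e)$ equal to $u(e)$
on $\phi$. It returns an element of $X\gamma(1-e)$ equal to $u(1-e)$ on
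$\phi$. A \emph{fibration} is a family with a composition structure.

\begin{proposition}[\cite{CCHM,OP,LOPS,Uemura}]\label{prop:base}
  Fibrations model intensional type theory with $\Pi$, $\Sigma$, $+$,
  function extensionality, and identity types equivalent to the path
  types $\Path$. The finite types and $\NN$ are constant presheaves. Each
  $\UU_k$ gives a fibrant univalent universe $U_k$, where $U_k(I)$ is the
  set of $\UU_k$-valued fibrations over $I$. These universes are
  cumulative and closed under the type formers. A fibration in which
  every partial element extends to a total one is contractible.
\end{proposition}

The cited constructions are explicit terms of extensional type theory; see
in particular \cite[Sections~2--4]{Uemura}. They use finite products in
$\square$, the closure properties above, and the decidability of whether
a cofibration holds. They use neither W-types nor quotients. Truncation is
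needed only for disjunctions of cofibrations, which are Boolean operations
here, and the impredicativity assumed in~\cite{Uemura} serves only to make
the resulting universe impredicative. So Proposition~\ref{prop:base} is
available in $\TT_\ell$.

A \emph{homogeneous composition} on $X$ is a composition for constant
paths $\gamma$. A \emph{transport} gives, for each $e$ and each path
$\gamma$ that is constant on $\phi$, a map $X\gamma(e)\to X\gamma(1-e)$
that is the identity on $\phi$.

\begin{lemma}[{\cite[Section~2]{CHM}}]\label{lem:split}
  A composition structure yields a homogeneous composition and a
  transport. Conversely, these two yield a composition structure.
\end{lemma}

The proof in~\cite{CHM} treats $e=0$. The case $e=1$ follows by exchanging
$0$ with $1$ and $\wedge$ with $\vee$.

\subsection{Semantics of pushouts}\label{sec:push}

Let $D$ be a span $u\colon C\to A$, $v\colon C\to B$ of $\UU_k$-valued
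fibrations over $\Gamma$, and put
\[
  \Cocone_D(X)=\Sigma(l:A\to X)\,\Sigma(r:B\to X)\,\Pi(c:C)\,
  \Path\,(l(u\,c))\,(r(v\,c)).
\]

\begin{definition}
  A \emph{$D$-algebra} is a family $X$ over $\Gamma$, of any size, with a
  homogeneous composition and a section of $\Cocone_D(X)$. Maps of
  $D$-algebras preserve both strictly.
\end{definition}

The next statement is proved in the appendix, using
\eqref{eq:finite}.

\begin{proposition}\label{prop:init}
  There is an initial $D$-algebra $(P,\hcomp,\inl,\inr,\push)$. It is
  $\UU_k$-valued, and its construction commutes strictly with
  substitution in $\Gamma$.
\end{proposition}

\begin{proposition}\label{prop:push}
  $P$ is a fibration. It has the dependent eliminator of the pushout for
  all fibrations over it, computing strictly on $\inl$, $\inr$ and
  $\push$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:split} it suffices to define a transport. We treat
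  $e=0$, working in the context of a path $\gamma$ that is constant on
  $\phi$. Let $X=P\gamma(1)$. The constant family $i\mapsto X$ has a
  composition structure, namely $\hcomp$. Hence so does
  $i\mapsto\Cocone_{D\gamma(i)}(X)$, which is built by $\Sigma$, $\Pi$ and
  $\Path$. This family is constant on $\phi$. Transporting the cocone of
  $X$ from $1$ to $0$ makes $X$ a $D\gamma(0)$-algebra, which on $\phi$ is
  $P\gamma(0)$ itself. Initiality gives a map $P\gamma(0)\to X$, and by
  uniqueness this map is the identity on $\phi$.

  For elimination we argue as in~\cite{CHM}. Let $Z$ be a fibration over
  $P$, with methods for the three constructors. The methods give a cocone
  on $\Sigma_PZ$. A homogeneous composition on $\Sigma_PZ$ is given by
  $\hcomp$ in the first component, and in the second by composition in $Z$
  along the filler of that $\hcomp$. The first projection is a map of
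  algebras, so the algebra map $P\to\Sigma_PZ$ is a section of it.
\end{proof}

\subsection{Simplices}\label{sec:simp}

The \emph{boundary} $\partial[n]$ is the cofibration on $[n]$ consisting
of the proper subsets. The \emph{horn} $\Lambda^n_k$ consists of the
subsets that omit some vertex other than $k$. Let $X$ be a fibration over
$\Gamma$ and let $\gamma:[n]\to\Gamma$.

\begin{lemma}\label{lem:horn}
  Let $n\geq1$, and let $u$ be a section of $X\gamma$ over $\Lambda^n_k$.
  In the type of extensions of $u$ to $[n]$, every partial element extends
  to a total one.
\end{lemma}
\begin{proof}
  Suppose $k<n$. Define $h\colon[n]\times[1]\to[n]$ by $h(j,0)=\min(j,k)$
  and $h(j,1)=j$. Applying $h$ adds at most the vertex $k$ to an image,
  and $h(-,0)$ omits $n$. So $h$ maps $\Lambda^n_k\times\II$ and
  $[n]\times\{0\}$ into $\Lambda^n_k$. Let $w$ be an extension of $u$
  defined on $\psi$. For $t:[n]$, compose along $i\mapsto\gamma(h(t,i))$,
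  starting from $u(h(t,0))$, with sides $u(h(t,i))$ on $t\in\Lambda^n_k$
  and $w(h(t,i))$ on $\psi$. The result extends both $u$ and $w$. For
  $k=n$, take $h(j,0)=j$ and $h(j,1)=n$, and compose from $1$ to $0$.
\end{proof}

For a section $u$ of $X\gamma$ over $\partial[n]$, let $\Fill_n(\gamma,u)$
be the type of its extensions to $[n]$. This is a fibration over the
context of all $(n,\gamma,u)$: compose pointwise in $t:[n]$, with $u$ as
an extra side on $t\in\partial[n]$. For $n=0$ it is $X$.

\begin{lemma}\label{lem:fill}
  For $n\geq1$, the type $\Fill_n(\gamma,u)$ is equivalent to a path type
  of a type $\Fill_{n-1}(\gamma',u')$, uniformly in $n$, $\gamma$ and $u$.
\end{lemma}
\begin{proof}
  Let $\gamma'$ be the face of $\gamma$ opposite to the vertex $0$, and
  let $u'$ be the restriction of $u$ to the boundary of this face. Let
  $u^-$ be the restriction of $u$ to $\Lambda^n_0$. The type of extensions
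  of $u^-$ is isomorphic to
  \[
    \Sigma(w:\Fill_{n-1}(\gamma',u'))\ \Fill_n(\gamma,u^-\cup w),
  \]
  and it is contractible by Lemma~\ref{lem:horn}. If $w_0$ is the first
  component of its center, then $\Fill_n(\gamma,u^-\cup w)$ is equivalent
  to $\Path\,w_0\,w$. Take for $w$ the face of $u$ opposite to $0$.
\end{proof}

\subsection{A left exact modality}\label{sec:mod}

An element of $(M\Gamma)(I)$ is a family $g_\sigma\in\Gamma([n])$, indexed
by all $n$ and all $\sigma\colon[n]\to I$, such that
$g_\sigma d=g_{\sigma d}$ for every \emph{injective}
$d\colon[m]\to[n]$. Restriction is $(gf)_\sigma=g_{f\sigma}$, and
$\eta\colon\Gamma\to M\Gamma$ is given by $(\eta\rho)_\sigma=\rho\sigma$.
For $X$ over $\Gamma$, let $(\widetilde MX)(I,g)$ be the set of families
$x_\sigma\in X([n],g_\sigma)$ satisfying the same equations. This is a
family over $M\Gamma$. We write $MX$ for its pullback along $\eta$, and
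define $\eta_X\colon X\to MX$ by the same formula as $\eta$.

The operation $X\mapsto MX$ preserves each $\UU_k$ and commutes strictly
with substitution. It acts componentwise on maps, and $\eta_X$ is natural.
Since it commutes with weakening by $i:\II$, it preserves homotopies, and
hence equivalences. The following is proved in the appendix.

\begin{lemma}\label{lem:M}
  (a) A composition structure on $X$ induces one on $\widetilde MX$,
  naturally in $\Gamma$. (b) The map $\eta_{MX}$ has a retraction and is
  homotopic to $M\eta_X$.
\end{lemma}

A fibration $X$ is \emph{modal} if $\eta_X$ is an equivalence. This is a
homotopy proposition. The next proof follows the treatment of descent data
in~\cite{CRS}.

\begin{proposition}\label{prop:modal}
  \begin{enumerate}
  \item $X$ is modal if and only if $\eta_X$ has a retraction up to
    homotopy. In particular $MX$ is modal.
  \item Modal fibrations are closed under equivalence, $\Sigma$, $+$,
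    path types and identity types. A product of modal fibrations over any
    fibration is modal. Each $\Delta A$ is modal.
  \item If $Z$ is a modal fibration over $MX$, then restriction
    $\Pi_{MX}Z\to\Pi_X(Z\circ\eta)$ is an equivalence.
  \item The type $U_k^M=\Sigma(X:U_k)\,(X\text{ is modal})$ is modal.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) If $p\,\eta_X\sim\id$, then
  $\eta_X\,p=Mp\circ\eta_{MX}\sim Mp\circ M\eta_X\sim\id$.

  (2) Closure under equivalence follows from naturality of $\eta$. For $B$
  over $\Gamma.A$, splitting a family of pairs gives
  $M(\Sigma_AB)\cong\Sigma_{MA}B^M$, where $B^M$ is a pullback of
  $\widetilde MB$ and $B^M(\eta\,a)=M(B\,a)$. Under this isomorphism
  $\eta$ becomes $(\eta_A,\eta_B)$, which is an equivalence if both
  components are. Every object of $\square$ is connected, so
  $M\Delta A\cong\Delta A$ and $M(A+B)\cong MA+MB$, compatibly with
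  $\eta$.

  For a product, let $p_a$ be an inverse of $\eta_{B\,a}$. Then
  $z\mapsto\lambda a.\,p_a(M(\mathrm{ev}_a)\,z)$ is a homotopy retraction
  of $\eta$. For paths, $z\mapsto\lambda i.\,M(\mathrm{ev}_i)\,z$ maps
  $M(\Path\,a\,b)$ to $\Path\,(\eta\,a)\,(\eta\,b)$. Its composite with
  $\eta$ is the action of $\eta$ on paths, which is an equivalence. Now
  apply (1).

  (3) Let $Y$ be modal and let $p$ be an inverse of $\eta_Y$. Then
  $f\mapsto p\circ Mf$ is inverse to restriction $(MX\to Y)\to(X\to Y)$.
  Indeed $p\circ Mf\circ\eta=p\,\eta f\sim f$, and
  \[
    p\circ M(g\,\eta)=p\circ Mg\circ M\eta\sim p\circ Mg\circ\eta_{MX}
    =p\,\eta\,g\sim g .
  \]
  Apply this to $Y=\Sigma_{MX}Z$ and to $Y=MX$, and take the fibers over
  $\id$ and $\eta$.

  (4) Let $\El$ be the generic fibration over $A=U_k^M$. The fibration
  $\widetilde M\El$ over $MA$ is $\UU_k$-valued. Its fibers are those of
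  the map $M(\Sigma_A\El)\to MA$ between modal types, so it is modal by
  (2). It is therefore classified by a map $L\colon MA\to A$, and
  $\El(L(\eta\,X))=M(\El\,X)\simeq\El\,X$. By univalence
  $L\,\eta\sim\id$, and (1) applies.
\end{proof}

The \emph{modal model} has cubical sets as contexts, and as types the
fibrations equipped with a proof of modality. By
Proposition~\ref{prop:modal} it inherits the type formers of
Proposition~\ref{prop:base}, and has $\ell$ universes $U_k^M$. They are
univalent because modality is a proposition. The proofs of modality are
given by the same terms at every level, so the equations for decoding and
cumulativity are inherited too.

\subsection{Modal pushouts}\label{sec:modpush}

The pushout $P$ of a span of modal fibrations need not be modal. The
remedy in~\cite{CRS} is to add a constructor $MP\to P$. Such a constructor
has infinitely many recursive arguments, so we cannot use it. The type
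$MP$ is modal, but it eliminates only up to homotopy. We use a mapping
cylinder instead.

\begin{proposition}\label{prop:modpush}
  In the modal model each $U_k^M$ is closed under pushouts. They eliminate
  into all types of the model and compute strictly on all constructors.
\end{proposition}
\begin{proof}
  Let $P$ be the pushout from Proposition~\ref{prop:push}. Let $Q$ be the
  pushout, in the same sense, of $\id\colon P\to P$ and
  $\eta\colon P\to MP$. Write $\iota\colon P\to Q$ and
  $\kappa\colon MP\to Q$ for its point constructors and $\pi$ for its path
  constructor. The map $\kappa$ is an equivalence, being a pushout of the
  identity. So $Q$ is modal, and it is $\UU_k$-valued. As constructors of
  the modal pushout we take those of $P$ followed by $\iota$.

  Let $Z$ be a modal fibration over $Q$, with methods for these
  constructors. Elimination for $P$ gives $d:\Pi(x:P)\,Z(\iota\,x)$,
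  computing strictly. Transporting $d\,x$ along $\pi\,x$ gives
  $d'\,x:Z(\kappa(\eta\,x))$. By Proposition~\ref{prop:modal}(3) there is
  $e:\Pi(y:MP)\,Z(\kappa\,y)$ with paths from $d'\,x$ to $e(\eta\,x)$.
  These give paths from $d\,x$ to $e(\eta\,x)$ over $\pi\,x$. Elimination
  for $Q$ now gives a section $f$ of $Z$ with $f(\iota\,x)=d\,x$ strictly.
  Every step commutes with substitution.
\end{proof}

\subsection{Truncation and choice}\label{sec:choice}

\begin{lemma}\label{lem:section}
  Let $X$ be modal over $\Gamma$. Suppose given a function that assigns a
  point of $\Fill_n(\gamma,u)$ to each point $(n,\gamma,u)$ of its
  context. Then $X$ has a section.
\end{lemma}
\begin{proof}
  By recursion on $n$ we define $s(\gamma)\in X([n],\gamma)$ for
  $\gamma\in\Gamma([n])$, such that $s(\gamma)d=s(\gamma d)$ for injective
  $d$. The values of $s$ on the proper faces of $\gamma$ form a section
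  $u$ over $\partial[n]$ by \eqref{eq:finite}, and $s(\gamma)$ is the
  given extension of $u$. Now $\rho\mapsto(s(\rho\sigma))_\sigma$ is a
  section of $MX$. Compose it with the inverse of $\eta_X$.
\end{proof}

\begin{corollary}\label{cor:point}
  A modal homotopy proposition over $\Gamma$ has a section as soon as it
  has a point over each point of $\Gamma$.
\end{corollary}
\begin{proof}
  The hypothesis covers $\Fill_0$. For $n\geq1$ the type $\Fill_n$ is
  contractible, by Lemma~\ref{lem:fill} and induction on $n$.
\end{proof}

For any fibration $X$, of any size, define
\[
  \inh X(I,\rho)=\prod_{v\in I}X([0],\rho v).
\]
Thus \emph{the points of $\inh X$ are those of $X$}. Restriction to
vertices gives a map $X\to\inh X$.

\begin{proposition}
  $\inh X$ is a propositional truncation of $X$ in the modal model, and it
  lies in the same universe as $X$.
\end{proposition}
\begin{proof}
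  Composition is defined vertex by vertex. If $\{v\}\in\phi$ we take the
  end of the given side at $v$, and otherwise we transport the base at $v$
  in $X$. Elements $x$ and $y$ are joined by the path with values $x_v$ at
  $(v,0)$ and $y_v$ at $(v,1)$. Keeping only the components indexed by
  vertices gives a retraction $M\inh X\to\inh X$. So $\inh X$ is a modal
  proposition. Finally, let $Z$ be a modal proposition over $\inh X$ that
  has a section over $X$. Then $Z$ has a point over each point of
  $\inh X$, and Corollary~\ref{cor:point} gives a section. This
  construction commutes with substitution.
\end{proof}

Call a type $A$ \emph{projective} if
$(\Pi_{a:A}\inh{Y\,a})\to\inh{\Pi_{a:A}Y\,a}$ for all families $Y$ in the
universes. For $X$ in a universe, put $\conn_0X=\inh X$ and
$\conn_{j+1}X=\Pi_{x,y:X}\,\conn_j(\Path\,x\,y)$. Call $X$
\emph{$\infty$-connected} if $\conn_jX$ holds for all $j$.

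\begin{proposition}\label{prop:choice}
  The following hold in the modal model, for all $X$ and $R$ in a
  universe.
  \begin{enumerate}
  \item \emph{Countable choice.} $\NN$ is projective.
  \item \emph{Dependent choice.} If $\Pi_x\inh{\Sigma_yR\,x\,y}$ and
    $x_0:X$, then there merely is $f:\NN\to X$ with $f\,0=x_0$ and
    $\Pi_nR\,(f\,n)\,(f(n+1))$.
  \item \emph{Presentation.} There merely is a surjection onto $X$ from a
    projective homotopy set in the same universe.
  \item \emph{Whitehead's principle.} If $X$ is $\infty$-connected, then
    it is contractible.
  \end{enumerate}
\end{proposition}
\begin{proof}
  In (1)--(3) the conclusion is a truncation. By
  Corollary~\ref{cor:point} it suffices to give a point of the truncated
  type over each point of the context of hypotheses.

  (1) We show that every $\Delta A$ is projective. A point of
  $\Pi_a\inh{Y\,a}$ gives a point of $Y\,a$ for each $a\in A$, and these
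  form a point of $\Pi_aY\,a$.

  (2) A point of the hypothesis sends each point $x$ of $X$ to a point $y$
  of $X$ and a point of $R\,x\,y$. Iterate this function from $x_0$.

  (3) Take the canonical map $\Delta(X([0]))\to X$. Its domain is a
  homotopy set, since its paths are constant, and it is projective by the
  proof of (1). The map is surjective by Corollary~\ref{cor:point}.

  (4) Let $X$ be modal and $\infty$-connected over some context. The
  second property passes to path types and to equivalent types. By
  Lemma~\ref{lem:fill} and induction, every $\Fill_n$ is
  $\infty$-connected. So $\inh{\Fill_n}$ has a section, and
  Lemma~\ref{lem:section} gives a section of $X$. The same argument gives
  a section of the family of path types of $X$.
\end{proof}

\subsection{Conservativity}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  The preceding sections define in $\TT_\ell$ all the operations of
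  $\HH_\ell$ and verify their equations. Recursion on derivations
  therefore translates $\HH_\ell$ into $\TT_\ell$.

  We have $(\Delta A\to\Delta B)\cong\Delta(A\to B)$, because a map from a
  representable presheaf to a constant one is constant. So each finite
  type $\tau$ is interpreted by $\Delta\tau$, and the terms of finite-type
  arithmetic keep their meaning. Let $F$ be a formula whose variables
  range over a product $A$ of finite types. Its interpretation $F^H$ is a
  modal proposition over $\Delta A$. Let $F^T$ be its reading in
  $\TT_\ell$. By induction on $F$ we define, for $a\in A$, functions in
  both directions between $F^T(a)$ and the set of points of $F^H$ over
  $a$.

  For an equation, paths in $\Delta\NN$ are constant. The cases of $\bot$
  and $\wedge$ are immediate. A point of a product over $\Delta\tau$ is a
  family of points, which handles $\forall$. For $\vee$ and $\exists$,
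  truncation does not change the points. Finally, a point of $F^H\to G^H$
  over $a$ is a map $F^H(a)\to G^H(a)$, and so acts on points. Conversely,
  a function on points yields such a map, by Corollary~\ref{cor:point} in
  the context $F^H(a)$.

  A proof of a sentence $F$ in $\HH_\ell$ gives a point of $F^H$, and
  hence a proof of $F^T$.
\end{proof}

\section{Infinitary higher inductive types}\label{sec:inf}

We now reason inside homotopy type theory. The words \emph{set} and
\emph{proposition} have their homotopical meaning, and \emph{small} means
belonging to the lowest universe.

\subsection{The Cauchy reals}\label{sec:reals}

The letters $\eps,\delta,\theta$ range over positive rationals. In
\cite[Section~11.3]{HoTT} a type $\RR$ is generated together with
proposition-valued relations $\sim_\eps$. Its constructors are $\rat\,q$
for $q:\QQ$, then $\clim\,x$ for families with
$x_\delta\sim_{\delta+\eps}x_\eps$, and a path $u=v$ whenever
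$u\sim_\eps v$ for all $\eps$. The relations are generated by
\begin{align}
  |q-r|<\eps&\ \Rightarrow\ \rat\,q\sim_\eps\rat\,r,\label{eq:rr}\\
  \rat\,q\sim_{\eps-\delta}y_\delta&\ \Rightarrow\
    \rat\,q\sim_\eps\clim\,y,\label{eq:rl}\\
  x_\delta\sim_{\eps-\delta-\theta}y_\theta&\ \Rightarrow\
    \clim\,x\sim_\eps\clim\,y,\label{eq:ll}
\end{align}
and the mirror image of \eqref{eq:rl}.

The induction principle takes a family $A$ over $\RR$, and propositions
$a\frown_\eps b$ for $a:A\,u$, $b:A\,v$ and $u\sim_\eps v$. It also takes
the following methods:
\begin{itemize}
\item elements $f_{\rat}(q):A(\rat\,q)$;
\item elements $f_{\clim}(x,a):A(\clim\,x)$, for $a_\eps:A(x_\eps)$ with
  $a_\delta\frown_{\delta+\eps}a_\eps$;
\item \emph{separation}: a path from $a$ to $b$ over the path constructor,
  whenever $a\frown_\eps b$ for all $\eps$;
\item closure of $\frown$ under the analogues of the four rules.
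\end{itemize}
It returns $f:\Pi_uA\,u$ that computes on the constructors and satisfies
$f\,u\frown_\eps f\,v$ whenever $u\sim_\eps v$.

Swan~\cite{Swan} notes that under countable choice the usual Cauchy reals
satisfy this principle. We give the details.

\begin{proof}[Proof of Theorem~\ref{thm:reals}]
  Let $\RR$ be the usual set quotient of the rational families $q$ with
  $|q_\delta-q_\eps|<\delta+\eps$. By countable choice it is a Cauchy
  complete archimedean ordered field. Let $u\sim_\eps v$ mean
  $|u-v|<\eps$, let $\rat$ be the inclusion, and let $\clim$ be the limit.
  Then $|x_\delta-\clim\,x|\leq\delta$, which gives the four rules. The
  class of $q$ is $\bar q=\clim(\rat\circ q)$.

  Suppose given $A$, $\frown$ and the methods. Since $\RR$ is a set, we
  suppress transports along its paths. Let $A'u$ be the subtype of those
  $a:A\,u$ with $a\frown_\eps a$ for all $\eps$. On $A'u$ the relation
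  $\forall\eps.\,a\frown_\eps b$ is reflexive and proposition-valued, and
  it implies $a=b$. So $A'u$ is a set \cite[Theorem~7.2.2]{HoTT}. By
  \eqref{eq:rr} we may define
  $F(q)=f_{\clim}(\rat\circ q,f_{\rat}\circ q)$. We claim:
  \begin{enumerate}
  \item[(a)] if $|\bar q-\bar q'|<\eps$, then $F(q)\frown_\eps F(q')$;
  \item[(b)] if $r:\QQ$ and $|r-\bar q|<\eps$, then
    $f_{\rat}(r)\frown_\eps F(q)$.
  \end{enumerate}
  For (a), there merely is $\delta$ with $|\bar q-\bar q'|<\eps-4\delta$.
  Then $|q_\delta-q'_\delta|<\eps-2\delta$, and we apply the methods for
  \eqref{eq:rr} and \eqref{eq:ll}. For (b), take $\delta$ with
  $|r-\bar q|<\eps-2\delta$. Then $|r-q_\delta|<\eps-\delta$, and we apply
  those for \eqref{eq:rr} and \eqref{eq:rl}.

  By (a), $F(q)$ lies in $A'\bar q$. By (a) and separation, $F$ respects
  the quotient. It thus induces $f:\Pi_uA'u$. Every real merely has the
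  form $\bar q$, so (a) shows that $f$ sends $\sim_\eps$ to $\frown_\eps$,
  and (b) gives
  \begin{equation}\label{eq:b}
    |r-u|<\eps\ \Rightarrow\ f_{\rat}(r)\frown_\eps f\,u .
  \end{equation}
  Taking $u=\rat\,r$ and using separation, we get
  $f_{\rat}(r)=f(\rat\,r)$.

  For $\clim$ it suffices, by separation, to prove
  $f(\clim\,x)\frown_\eps f_{\clim}(x,f\circ x)$ for each $\eps$. This is
  a proposition, so we may assume $\clim\,x=\bar q$. With $\delta=\eps/5$
  we have $|q_\delta-x_\delta|\leq2\delta<\eps-2\delta$. By \eqref{eq:b},
  $f_{\rat}(q_\delta)\frown_{\eps-2\delta}f(x_\delta)$, and the method for
  \eqref{eq:ll} concludes. The computation rule for the path constructor
  is an equation between paths in a set $A'u$, and so holds.
\end{proof}

\subsection{Nullification}\label{sec:null}

Let $(K_j)_{j:\NN}$ be a sequence of small types. A type $Y$ is
\emph{null} if each map $Y\to(K_j\to Y)$ is an equivalence. The
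nullification of~\cite{RSS} gives, for each small $X$, a small null type
$LX$ and a map $X\to LX$ through which every map from $X$ to a null type,
in any universe, factors. This is all that we use.

The classical construction of $LX$ is a transfinite iteration. We extract
an inductive definition from it, by arranging that an element $e_n$ of a
group is killed once the elements $e_m$ for the predecessors $m$ of $n$
have been killed.

\begin{lemma}\label{lem:radical}
  Let $G$ and $A_n$, for $n:\NN$, be small groups. Call a group $H$
  \emph{reduced} if every homomorphism $A_n\to H$ is trivial. Assuming
  nullification, there is a homomorphism $\lambda\colon G\to G'$ to a
  small reduced group, whose kernel is killed by every homomorphism from
  $G$ to a reduced group in any universe.
\end{lemma}
\begin{proof}
  Nullify at $S^2$ and at the types $K(A_n,1)$. A type is $S^2$-null if
  and only if it is a $1$-type~\cite{RSS}. For a $1$-type $Y$, evaluation
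  at the base point is a retraction of $Y\to(K(A_n,1)\to Y)$. Its fiber
  over $y$ is the set of homomorphisms $A_n\to\Omega(Y,y)$ \cite{LF}. So
  the null types are the $1$-types whose loop groups are all reduced. Let
  $G'$ be the loop group of $LK(G,1)$ at the image of the base point. If
  $H$ is reduced, then $K(H,1)$ is null. The map $K(G,1)\to K(H,1)$
  induced by a homomorphism therefore factors through $LK(G,1)$.
\end{proof}

Let $R$ be a relation on $\NN$ with values in small propositions. It need
not be decidable. A proposition-valued predicate $\phi$ is
\emph{progressive} if $\phi(n)$ holds whenever $\phi(m)$ holds for all $m$
with $R(m,n)$. A \emph{descendant} of $n$ is a number reached from $n$ by
a finite, possibly empty, chain of $R$-predecessors.

\begin{proposition}\label{prop:acc}
  Assuming nullification, there is a progressive predicate $\Acc$ with
  values in small propositions that is contained in every progressive
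  predicate with values in any universe.
\end{proposition}
\begin{proof}
  Let $V$ be the rational vector space with basis $(e_n)_{n:\NN}$. Add a
  symbol $*$ and put $e_*=0$. A \emph{premise} of $n$ is either $*$ or a
  number $m$ with $R(m,n)$. Fix an injection $(n,m,k)\mapsto p(n,m,k)$
  from $\NN\times(\NN+\{*\})\times\NN$ to the primes. Let $G\subseteq V$
  be the subgroup generated by the elements
  \[
    e_n\qquad\text{and}\qquad\frac{e_n-e_m}{p(n,m,k)}\quad
    \text{for $m$ a premise of $n$.}
  \]
  Let $A_n$ be the abelian group with a generator $a$, generators $b_p$
  for $p=p(n,m,k)$ with $m$ a premise of $n$, and relations $p\,b_p=a$.
  Apply Lemma~\ref{lem:radical}, and let $\Acc(n)$ say that
  $\lambda(e_n)$ is trivial.

  \emph{$\Acc$ is progressive.} Suppose that $\lambda$ kills $e_m$ for
  every premise $m$ of $n$. Then $a\mapsto\lambda(e_n)$ and
  $b_p\mapsto\lambda((e_n-e_m)/p)$ define a homomorphism from $A_n$ to the
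  abelian subgroup $\lambda(G)$ of $G'$. It is trivial because $G'$ is
  reduced. Hence $\Acc(n)$.

  \emph{$\Acc$ is least.} Let $\phi$ be progressive. The predicate saying
  that all descendants of $n$ satisfy $\phi$ is progressive and implies
  $\phi$. So we may assume that $\phi(n)$ and $R(m,n)$ imply $\phi(m)$.
  Let $N\subseteq V$ consist of the vectors $c$ such that $\phi(l)$ holds
  whenever the coordinate $c_l$ is nonzero. This is a subspace, since
  equality in $\QQ$ is decidable. Let $H$ be the image of $G$ in $V/N$.
  The element $e_n$ vanishes in $H$ exactly when $\phi(n)$. By
  Lemma~\ref{lem:radical} it remains to show that $H$ is reduced.

  Let $h\colon A_n\to H$ be a homomorphism. As $V/N$ is a rational vector
  space, it suffices to prove $h(a)=0$. This is a proposition, so we may
  choose a representative $c\in V$ of $h(a)$. Let $m$ be a premise of $n$.
  Choose $k$ such that $p=p(n,m,k)$ divides neither the numerator nor the
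  denominator of any nonzero coordinate of $c$. The element $h(b_p)$
  merely has a representative in $G$, and only one generator of $G$ has
  $p$ as denominator. So there merely are an integer $d$ and a vector $z$
  with denominators prime to $p$ such that
  \begin{equation}\label{eq:div}
    c-p\,z-d\,(e_n-e_m)\in N .
  \end{equation}

  First take $m=*$. If $l\neq n$ and $c_l\neq0$, then coordinate $l$ of
  \eqref{eq:div} is nonzero modulo $p$, so $\phi(l)$ holds. We may
  therefore replace $c$ by $c_ne_n$. If $c_n=0$ we are done. Otherwise,
  let $R(m,n)$ and apply \eqref{eq:div} to the new $c$ and to $m$. There
  are two cases, and the distinction is decidable.
  \begin{itemize}
  \item If $m=n$ or $p$ divides $d$, then coordinate $n$ is nonzero modulo
    $p$. So $\phi(n)$, and hence $\phi(m)$.
  \item Otherwise coordinate $m$ equals $d-p\,z_m$, which is nonzero. So
    $\phi(m)$.
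  \end{itemize}
  Thus all predecessors of $n$ satisfy $\phi$. By progressiveness
  $\phi(n)$ holds, so $c\in N$ and $h(a)=0$.
\end{proof}

Inductive definitions of this kind are often restricted to a field
$W\subseteq\NN$. One then asks for the least $Y$ that contains each
$n\in W$ whose predecessors lie in $Y$. For small $W$, take $Y(n)$ to say
that $\Acc(n)$ holds and that all descendants of $n$ lie in $W$. This
predicate has the required closure property. If $\phi$ has it too, then
``if all descendants of $n$ lie in $W$, then $\phi(n)$'' is progressive,
so $Y\subseteq\phi$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Let $\mathrm{ID}^i_1(\mathrm{acc})$ be Heyting arithmetic with
  predicates for the accessible parts of primitive recursive relations,
  their closure axioms, and their induction schemes. Its ordinal is the
  Bachmann--Howard ordinal~\cite{BFPS}. Interpret these predicates by
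  Proposition~\ref{prop:acc}. Every formula then denotes a small
  proposition, so one universe suffices for the induction schemes. In
  particular $\HH_1$ with nullification proves arithmetical transfinite
  induction beyond $\Gamma_0$. This gives the consistency of
  $\widehat{\mathrm{ID}}_{<\omega}$, hence that of $\TT$, and that of
  $\HH$ by the translation of Theorem~\ref{thm:upper}.

  For the second claim we use the theory IARI of Griffor and
  Rathjen~\cite{GR}, which they show to have the strength of
  $\Delta^1_2\text{-}\mathrm{CA}+\mathrm{BI}$. It is intuitionistic
  second-order arithmetic with full induction, arithmetical
  comprehension, the replacement scheme
  \[
    \forall n\in X\,\exists!Y\,\psi(n,Y)\ \to\
    \exists Z\,\forall n\in X\,\psi(n,(Z)_n),
  \]
  and, for each relation and each field given by sets, a set that is the
  accessible part, with induction for all formulas. Let set variables
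  range over functions from $\NN$ to small propositions. Arithmetical
  formulas are then small, which gives comprehension, and all formulas lie
  in the second universe. By univalence, extensionally equal sets are
  equal. So the hypothesis of replacement gives, by unique choice, a set
  $Y_{n,x}$ for each $x:n\in X$. Let $Z$ contain $\langle n,k\rangle$ if
  $\Sigma(x:n\in X)\,(k\in Y_{n,x})$. Accessible parts are provided by
  Proposition~\ref{prop:acc} and the remark after it.
\end{proof}

By G\"odel's second incompleteness theorem, nullification cannot be
constructed in $\HH$, even though $\HH$ has pushouts, dependent choice and
Whitehead's principle.

\section{Conclusions and related work}\label{sec:concl}

We have seen that pushouts, the types constructed from them, and the
Cauchy reals are predicatively reducible, also in the presence of strong
choice principles, and that nullification is not. So having an infinitary
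constructor does not by itself determine the strength of a higher
inductive type. The separation of homogeneous composition from transport
is what allows the model to be built from finite trees, with no more
universes than the theory it interprets.

Some questions remain. We obtain the reals only with computation rules up
to paths, and say nothing about judgmental rules for them.
Theorem~\ref{thm:lower} is a lower bound, and we have not determined the
exact strength of $\HH$ with nullification. We also do not know whether
$\HH_\ell$ is conservative for all arithmetical sentences over the
\emph{intensional} theory with $\ell$ universes.

\paragraph{Related work}
The closest earlier results are those of Rathjen~\cite{Rathjen}, on
univalence, and of Swan~\cite{Swan}, who considers further axioms and
raises the case of the reals. The decomposition of composition and the
construction of pushouts as initial algebras are from~\cite{CHM}; see also
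Cavallo and Harper~\cite{CH}. That a formal composition over a finitely
generated cofibration can be presented finitely is, we believe, folklore.
So is the use of a mapping cylinder to make a computation rule strict.

The modality $M$ is Sattler's, as is the discovery that its modal types
satisfy the pointwise principle (Corollary~\ref{cor:point}), dependent
choice, presentation and Whitehead's principle~\cite{Sattler}. The model
over finite posets, with cofibrations given by subsets, is described in
Coquand's note~\cite{Coquand}. We restrict to connected posets so that the
constant presheaf $\NN$ is modal. The method of passing to the modal types
of such an operation is due to Coquand, Ruch and Sattler~\cite{CRS}, and
is developed further in~\cite{CHS}. What Section~\ref{sec:sem} adds is a
construction of the whole model, including its pushouts, without any
infinitary inductive definition, and the resulting conservativity theorem.

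Booij~\cite{Booij} compares the higher inductive reals with other
constructions of the reals. Coding a tree into a torsion-free abelian
group through divisibility by primes is a classical device, used for
instance by Downey and Montalb\'an~\cite{DM}. We are not aware of an
earlier lower bound for the strength of nullification.

\appendix
\section{Appendix: explicit constructions}

We prove Proposition~\ref{prop:init} and Lemma~\ref{lem:M}, reasoning in
$\TT_\ell$.

\paragraph{The initial algebra}
A \emph{preterm} at $(I,\rho)$ is one of the following:
\begin{itemize}
\item $\inl\,a$ with $a\in A(I,\rho)$, or $\inr\,b$ with $b\in B(I,\rho)$;
\item $\push(c,r)$ with $c\in C(I,\rho)$ and $r\colon I\to[1]$ not
  constant;
\item $\hcomp^e(\phi,(t_S)_{S\in\phi},t_0)$, where $e\in\{0,1\}$ and
  $\phi$ is a cofibration that does not hold. Here $t_0$ is a preterm at
  $(I,\rho)$, and $t_S$ is a preterm at $S\times[1]$ over the restriction
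  of $\rho$ along $S\times[1]\to S\subseteq I$.
\end{itemize}
Erasing the elements $a,b,c$ leaves a finite tree with finite labels,
which we code by a number. The preterms with a given tree form a finite
product of fibers of $A$, $B$ and $C$. This product is defined by
recursion on $\NN$ with values in $\UU_k$. The set of all preterms is the
sum of these products, so it lies in $\UU_k$. Induction on the height of a
preterm is an instance of induction on $\NN$.

Restriction along $f\colon J\to I$ is defined by recursion on the height.
On $\inl$ and $\inr$ it restricts the argument. It sends $\push(c,r)$ to
$\inl(u(cf))$ if $rf=0$, to $\inr(v(cf))$ if $rf=1$, and to
$\push(cf,rf)$ otherwise. For $t=\hcomp^e(\phi,(t_S),t_0)$ we put
\[
  tf=\begin{cases}
    t_{f(J)}\,(f,1-e)&\text{if }f(J)\in\phi,\\
    \hcomp^e\bigl(\phi f,\ (t_{f(S)}\,(f|_S\times\id))_{S\in\phi f},\
      t_0f\bigr)&\text{otherwise.}
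  \end{cases}
\]
Restriction does not increase the height. A preterm is a \emph{term} if
at each $\hcomp$ node we have $t_S\,(\id,e)=t_0|_S$, and
$t_S|_{S'\times[1]}=t_{S'}$ for $S'\subseteq S$ in $\phi$. Let
$P(I,\rho)$ be the set of terms.

We show by induction on the height of a term $t$ that $tf$ is a term, that
$t\,\id=t$, and that $(tf)g=t(fg)$ for $g\colon K\to J$. Only the case of
$\hcomp$ needs an argument. The equations required of $tf$ are
restrictions of those for $t$, by the induction hypothesis, and
$t\,\id=t$ is immediate. For the last equation there are three cases.
\begin{itemize}
\item If $f(J)\in\phi$, then $(tf)g=t_{f(J)}\,(fg,1-e)$. This equals
  $t_{fg(K)}\,(fg,1-e)$ by compatibility.
\item If $f(J)\notin\phi$ and $fg(K)\in\phi$, then $(tf)g$ is
  $(t_{fg(K)}\,(f|_{g(K)}\times\id))\,(g,1-e)$. This again equals
  $t_{fg(K)}\,(fg,1-e)$.
\item Otherwise both sides are $\hcomp$ nodes, and their arguments agree
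  by the induction hypothesis.
\end{itemize}

So $P$ is a family over $\Gamma$. By \eqref{eq:finite}, a homogeneous
composition problem in $P$ is exactly a list of arguments
$(\phi,(t_S),t_0)$ satisfying the equations above. We solve it by
$t_I\,(\id,1-e)$ if $\phi$ holds, and by the formal $\hcomp$ otherwise.
Likewise $\push(c,r)$ denotes the appropriate endpoint when $r$ is
constant. These operations are natural by the definition of restriction,
so $P$ is a $D$-algebra.

Let $X$ be a $D$-algebra. A map of algebras $h\colon P\to X$ must replace
each constructor by the corresponding operation of $X$, so it is unique.
We define it in this way by recursion on the height, and prove
simultaneously that $h(tf)=h(t)f$. At an $\hcomp$ node, the induction
hypothesis shows that the $h(t_S)$ and $h(t_0)$ form a composition problem
in $X$. Naturality then follows from that of the operations of $X$, and
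from their boundary equations when the restriction removes the node. The
same equations show that $h$ preserves the operations when $\phi$ holds or
$r$ is constant.

Finally, $P(I,\rho)$ mentions only the span over restrictions of $\rho$.
By induction on trees and equality reflection, it commutes strictly with
substitution and with the inclusions of universes. This proves
Proposition~\ref{prop:init}.\qed

\paragraph{Composition for the modality}
We prove Lemma~\ref{lem:M}(a) for $e=0$; the other direction is symmetric.
A composition problem for $\widetilde MX$ at stage $I$ consists of
$g\in(M\Gamma)(I\times[1])$, a cofibration $\phi$, and elements
$u_\theta\in X([m],g_\theta)$ compatible with injective maps. These are
given for those $\theta=(\theta_1,\theta_2)\colon[m]\to I\times[1]$ for
which the image of $\theta_1$ is in $\phi$ or $\theta_2=0$.

For each $\sigma\colon[n]\to I$ and each chain $c$ in $[n]\times[1]$, seen
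as an injective map $[m]\to[n]\times[1]$, we define
$p_\sigma(c)\in X([m],g_{(\sigma\times\id)c})$. We require that $p_\sigma$
is compatible with passing to subchains, and that:
\begin{enumerate}
\item[(i)] $p_\sigma((d\times\id)c)=p_{\sigma d}(c)$ for injective $d$;
\item[(ii)] $p_\sigma(c)=u_{(\sigma\times\id)c}$ if the image of $\sigma$
  is in $\phi$, or if $c$ lies in $[n]\times\{0\}$.
\end{enumerate}
The definition is by recursion on $n$. If the image of $\sigma$ is in
$\phi$, we use (ii). Then (i) holds, since the image of each $\sigma d$ is
in $\phi$ too.

Otherwise (i) and (ii) determine $p_\sigma$ on the chains in
$[n]\times\{0\}$ and on the chains whose projection omits a vertex of
$[n]$. They do so consistently, by the induction hypothesis. The maximal
chains are
\[
  c_k=\bigl((0,0)<\dots<(k,0)<(k,1)<\dots<(n,1)\bigr),
\]
and we treat them in the order $k=n,\dots,0$. A face of $c_k$ that deletes
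$(j,0)$ or $(j,1)$ with $j\neq k$ omits $j$ from the projection. The face
that deletes $(k,1)$ is $[n]\times\{0\}$ if $k=n$, and a face of $c_{k+1}$
otherwise. The face that deletes $(k,0)$ has no value yet. So $p_\sigma$
is defined on exactly the horn $\Lambda^{n+1}_k$ of $c_k$, and we extend
it by Lemma~\ref{lem:horn}.

Put $w_\sigma=p_\sigma([n]\times\{1\})$. By (i), $w$ is an element of
$\widetilde MX$. By (ii), it agrees with the given sides on $\phi$. By
induction on $n$, the family $p_\sigma$ depends only on the restriction of
the problem along $\sigma$. Hence $w$ is natural in $I$ and in
$\Gamma$.\qed

\paragraph{The homotopy}
We prove Lemma~\ref{lem:M}(b). An element of $MMX$ at stage $I$ has
components $z_{\sigma,\tau}$, for $\sigma\colon[n]\to I$ and arbitrary
$\tau\colon[m]\to[n]$. For $x$ in $MX$ we have
\[
  (\eta_{MX}\,x)_{\sigma,\tau}=x_{\sigma\tau},\qquad
  (M\eta_X\,x)_{\sigma,\tau}=x_\sigma\tau .
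\]
So $z\mapsto(z_{\sigma,\id})_\sigma$ is a retraction of $\eta_{MX}$.

Given $\tau$, let $L_\tau$ be the disjoint union of $[m]$ and $[n]$, with
inclusions $\iota$ and $\iota'$. Define $q\colon L_\tau\to[n]$ by
$q\iota=\tau$ and $q\iota'=\id$. Order $L_\tau$ linearly by the value of
$q$. Among elements with the same value, put those of $[m]$ first, in
their own order. For $r\colon I\to[1]$ define $h\colon[m]\to L_\tau$ by
\[
  h(k)=\begin{cases}
    \iota(k)&\text{if }r\sigma\tau(k)=0,\\
    \iota'(\tau k)&\text{if }r\sigma\tau(k)=1.
  \end{cases}
\]
This map is monotone because $\iota(k)\leq\iota'(\tau k)$, and it
satisfies $qh=\tau$. Put
\[
  H(x,r)_{\sigma,\tau}=x_{\sigma q}\,h .
\]
An injective map into $[m]$, or an injective map into $[n]$ through which
$\tau$ factors, induces an injective map between the corresponding chains
$L$. This map commutes with $q$ and $h$. Since $x$ is compatible with
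injective maps, $H(x,r)$ satisfies the equations of an element of $MMX$ in
both indices. It is natural in $I$, because it depends only on the
restrictions of $x$ and $r$ along $\sigma$.

For $r=0$ we have $h=\iota$, which is injective, so the component is
$x_{\sigma\tau}$. For $r=1$ we have $h=\iota'\tau$ with $\iota'$
injective, so the component is $x_\sigma\tau$. Thus $H$ is a homotopy from
$\eta_{MX}$ to $M\eta_X$.\qed

\end{document}
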